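\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Yt}{\widetilde{Y}}
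\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{The derivative martingale of a branching Lévy process\\ with an arbitrary oscillating spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-triviality of the limit of the derivative martingale in a branching Lévy process has been characterized when the spine has finite variance. For an arbitrary oscillating spine, with no moment or regularity assumption, we give a necessary and sufficient integral test for the natural substitute of this martingale, in which particles are weighted by a renewal function. For the derivative martingale itself, we obtain a test that is explicit in the characteristic triplet whenever the descending ladder heights of the spine are integrable, and we show that no integrability condition can cover all the remaining cases. The results also hold for branching random walks, where they disprove a conjecture of Boutaud and Maillard and confirm it under a one-sided moment assumption. The main tool is an exact criterion for perpetual sums of a Lévy process conditioned to stay positive.
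\end{abstract}

\section{Introduction}

A branching random walk describes a population on the real line that evolves in generations. Every individual is replaced by its children, whose displacements form an independent copy of a fixed point process. We record such a family of displacements as an element of the set $\calP$ of non-decreasing sequences $\x=(x_1,x_2,\ldots)$ in $(-\infty,\infty]$ that tend to $\infty$. Entries equal to $\infty$ stand for absent particles and are left out of all sums.

In continuous time, the same role is played by branching Lévy processes \cite{Ber16,BeM19}. Such a process is specified by $\sigma^2\ge0$, $a\in\R$ and a sigma-finite measure $\Lambda$ on $\calP$, which we take to satisfy
\begin{equation}\label{eq:Lambda}
\int_\calP\Big(1\wedge x_1^2+e^{-x_1}\ind{x_1<-1}+\sum_{j\ge2}e^{-x_j}\Big)\Lambda(\dd\x)<\infty .
\end{equation}
Particles move independently, with Gaussian coefficient $\sigma^2$ and drift $a$. At rate $\Lambda(\dd\x)$, a particle located at $y$ moves to $y+x_1$ and begets children at $y+x_2,y+x_3,\ldots$ We write $\calN_t$ for the population at time $t$ and $X_s(u)$ for the position at time $s\le t$ of the ancestor of $u\in\calN_t$. For $\mathfrak{R}(z)=1$ one has $\E\sum_{u\in\calN_t}e^{-zX_t(u)}=e^{t\kappa(z)}$, where
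\[
\kappa(z)=\frac{\sigma^2z^2}2-az+\int_\calP\Big(\sum_{j\ge1}e^{-zx_j}-1+zx_1\ind{|x_1|<1}\Big)\Lambda(\dd\x).
\]
An affine change of coordinates reduces any positive exponent at which the cumulant is finite to $z=1$, with $\kappa(1)=0$. Then $W_t=\sum_{u\in\calN_t}e^{-X_t(u)}$ is the additive martingale, and the many-to-one formula \cite{BeM19} reads
\begin{equation}\label{eq:mto}
\E\sum_{u\in\calN_t}e^{-X_t(u)}f(X_s(u),s\le t)=\bE f(\xi_s,s\le t).
\end{equation}
Here $\xi$ is a Lévy process, which we call the \emph{spine}. Its jump measure $\pi$ is given by $\int f\,\dd\pi=\int\sum_jf(x_j)e^{-x_j}\Lambda(\dd\x)$ for $f\ge0$ with $f(0)=0$.

The additive martingale is well understood. After the work of Biggins \cite{Big77} and Lyons \cite{Lyo97}, its non-degeneracy was characterized with no moment assumption on the spine by Alsmeyer and Iksanov \cite{AlI09} in discrete time, and by Iksanov and Mallein \cite{IkM19} in continuous time. When the spine oscillates, $W_t$ tends to $0$. If the spine is centred, one turns to the derivative martingale
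\[
D_t=\sum_{u\in\calN_t}X_t(u)e^{-X_t(u)},
\]
whose limit enters the law of the leftmost particle \cite{LaS87,Aid13}.

The exact criteria available for $D_t$ assume that the spine has finite variance. They are due to Yang and Ren \cite{YaR11} for branching Brownian motion, and to Aïdékon \cite{Aid13} and Chen \cite{Che15} for branching random walks, following Biggins and Kyprianou \cite{BiK04}. For branching Lévy processes, set
\[
Y(\x)=\sum_{j\ge1}e^{-x_j},\qquad \Yt(\x)=\sum_{j\ge1}\max(x_j,0)e^{-x_j}.
\]
Mallein and Shi \cite[Theorem 2.1]{MaS21} proved that, for a centred spine with finite positive variance, the limit of $D_t$ is non-trivial if and only if
\begin{equation}\label{eq:MS}
\int_\calP\Big(Y\log_+^2(Y-1)+\Yt\log_+(\Yt-1)\Big)\dd\Lambda<\infty .
\end{equation}

With infinite variance, we know only of sufficient conditions, for branching random walks whose spine is attracted to an $\alpha$-stable law. He, Liu and Zhang \cite{HLZ18} treated spectrally positive limits. Boutaud and Maillard \cite{BoM20} allowed jumps of both signs. They observed that the weight $X_t(u)$ must then be replaced by the power of $X_t(u)$ that describes the growth of the descending renewal function. They proved that the resulting limit is non-trivial under a logarithmic moment condition, which they conjectured to be necessary.

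In this work we give a necessary and sufficient condition for every oscillating spine. It is not the one suggested by the finite variance case. There, the relevant additive functional of the spine conditioned to stay positive is finite almost surely exactly when it has finite mean. A heavy-tailed spine can jump over whole ranges of scales, and this equivalence breaks down. The correct test truncates the first moment at each level, and Proposition~\ref{prop:sum} establishes it for all oscillating Lévy processes. One consequence is that $D_t$ may have a finite positive limit even though the $L\log L$ condition fails (Example~\ref{ex:min}).

\section{Main results}

Our only standing assumption, besides \eqref{eq:Lambda}, is that
\begin{equation}\label{eq:osc}
\kappa(1)=0\quad\text{and}\quad\limsup_{t\to\infty}\xi_t=-\liminf_{t\to\infty}\xi_t=\infty\ \text{ a.s.}
\end{equation}
Let $R$ and $\Rb$ be the renewal functions of the descending and ascending ladder height processes of $\xi$, taken right-continuous and equal to $0$ on $(-\infty,0)$. If $\xi$ is a compound Poisson process, we use strict descending and weak ascending ladder heights. The normalization of these functions does not affect the statements. For $y\ge0$, set
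\[
S_y(\x)=\sum_{j\ge2}R(y+x_j)e^{-x_j},\qquad
\Gamma(y)=\int_\calP S_y(\x)\min\big(1,e^{-y}S_y(\x)\big)\Lambda(\dd\x).
\]

\begin{theorem}\label{thm:main}
Under \eqref{eq:osc}, the process $Z_t=\sum_{u\in\calN_t}R(X_t(u))e^{-X_t(u)}$ converges a.s.\ to a finite limit $Z_\infty$. If
\begin{equation}\label{K}
\int_{[1,\infty)}\min\Big(\Gamma(y),\frac1{\Rb(y)}\Big)\dd\Rb(y)<\infty,\tag{K}
\end{equation}
then $Z_\infty>0$ a.s.\ on the survival event. If \eqref{K} fails, then $Z_\infty=0$ a.s.
\end{theorem}

The function $\Gamma$ is of the type that appears in the sufficient condition of \cite[Theorem 2.1]{BiK04}; the truncation by $1/\Rb$ is new. The truncation cannot be omitted in general. It can be omitted when $\Rb$ is regularly varying with positive index (Remark~\ref{rem:increase}).

We next return to the derivative martingale, in the boundary case
\begin{equation}\label{eq:bdry}
\kappa(1)=0,\qquad\bE|\xi_1|<\infty,\qquad\bE\xi_1=0,\qquad\xi\not\equiv0,
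\end{equation}
which implies \eqref{eq:osc}. For $y\ge1$, define
\begin{gather*}
m(y)=1+\int_{(1,\infty)}h\,(h\wedge y)\,\pi(\dd h),\qquad v(y)=1+\int_{(1,\infty)}(h\wedge y)^2\,\pi(\dd h),\\
\Phi(y)=\frac{y^2v(y)}{m(y)^2},\qquad F(y)=\int_\calP\Big(Y+\frac{\Yt}y\Big)\ind{Y+\Yt>e^y}\,\dd\Lambda .
\end{gather*}
Since $m(y)/y$ is non-increasing, $\Phi$ is non-decreasing. By results of Chow \cite{Cho86} and of Doney and Maller \cite[Theorem 8]{DoM02}, under \eqref{eq:bdry} the descending ladder height process has finite mean if and only if
\begin{equation}\label{C}
\int_1^\infty\frac{y\,\pi((-\infty,-y))}{m(y)}\,\dd y<\infty.\tag{C}
\end{equation}
This holds in particular when the negative jumps of $\xi$ are square integrable.

\begin{theorem}\label{thm:derivative}
Assume \eqref{eq:bdry}.
\begin{enumerate}
\item If \eqref{C} holds, then $D_t$ converges a.s.\ to a finite limit. This limit is a.s.\ positive on the survival event if
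\begin{equation}\label{Kstar}
\int_1^\infty\min\Big(F(y),\frac{m(y)}{y^2}\Big)\dd\Phi(y)<\infty,\tag{K*}
\end{equation}
and it is a.s.\ zero otherwise.
\item If \eqref{C} fails and \eqref{K} holds, then $D_t\to\infty$ a.s.\ on the survival event.
\end{enumerate}
\end{theorem}

Under a mild condition on the positive jumps, the test becomes a logarithmic moment.

\begin{corollary}\label{cor:LlogL}
Assume \eqref{eq:bdry} and $\limsup_{y\to\infty}m(2y)/m(y)<2$, and put $\ell=\log(Y+\Yt)$. Then \eqref{C} and \eqref{Kstar} hold together if and only if
\begin{equation}\label{eq:LlogL}
\int_{\{\ell>1\}}\frac{Y\ell^2+\Yt\ell}{m(\ell)}\,\dd\Lambda<\infty .
\end{equation}
\end{corollary}

For a spine with finite variance, $m$ is bounded and \eqref{C} holds. Then \eqref{eq:LlogL} is equivalent to \eqref{eq:MS} by \cite[Lemmas 5.1 and 5.2]{MaS21}, and we recover the theorem of Mallein and Shi.

Theorem~\ref{thm:derivative} says nothing about $D_t$ when \eqref{C} and \eqref{K} both fail. One might hope that a finite positive limit is impossible there, or at least that some other integrability condition decides the question. Neither is true.

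\begin{theorem}\label{thm:example}
There are two branching Lévy processes that satisfy \eqref{eq:bdry} but not \eqref{C}, with the same spine and with measures $\Lambda/3\le\Lambda'\le3\Lambda$, such that $D_t$ converges a.s.\ to a finite positive limit for the first and to $0$ for the second.
\end{theorem}

Thus no condition that is unchanged when $\Lambda$ is replaced by a comparable measure can characterize the convergence of $D_t$ to a finite non-trivial limit throughout the boundary case. This rules out every condition $\int H\,\dd\Lambda<\infty$ with $H\ge0$, even if $H$ may depend on the law of the spine.

Finally, we state the discrete-time version of the positive results.

\begin{theorem}\label{thm:brw}
Consider a branching random walk whose reproduction law $\Lambda$ satisfies $\int Y\dd\Lambda=1$, and let $\xi$ be the random walk with step law $\pi=\int\sum_je^{-x_j}\delta_{x_j}\Lambda(\dd\x)$. Then Theorems~\ref{thm:main} and~\ref{thm:derivative} and Corollary~\ref{cor:LlogL} hold for this process, under the same assumptions on $\xi$.
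\end{theorem}

\begin{remark}\label{rem:BM}
The condition of Boutaud and Maillard \cite[Theorem 1]{BoM20} requires $\int Y\log_+^\alpha Y\,\dd\Lambda<\infty$, and this integral is at least $\int_{(-\infty,0)}|h|^\alpha\pi(\dd h)$. Suppose that the latter is finite, that $\xi$ is centred and that $\pi((y,\infty))\sim cy^{-\alpha}$ with $1<\alpha<2$. Then $m(y)$ is of order $y^{2-\alpha}$, condition \eqref{C} holds, and \eqref{eq:LlogL} is equivalent to their condition by \cite[Lemma 7]{BoM20}. So their conjecture is true in this case. It is false in general: Example~\ref{ex:poisson} gives a positive limit with a symmetric stable spine.
\end{remark}

The paper is organised as follows. Section~\ref{sec:levy} proves the criterion for perpetual sums. Section~\ref{sec:spine} introduces the truncated martingale and its spinal decomposition. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, where we also explain the passage to discrete time. Section~\ref{sec:derivative} treats the derivative martingale. Throughout, $C$ denotes a finite constant that may change from line to line, and $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$.

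\section{Oscillating Lévy processes conditioned to stay positive}\label{sec:levy}

In this section $\xi$ is any oscillating Lévy process, with jump measure $\pi$. We first collect the facts from fluctuation theory that we need. We then decide when a sum over the jumps of the conditioned process is finite.

\subsection{Renewal functions and the conditioned process}

Let $\bP_x$ be the law of $\xi$ started from $x$, let $\tau_z=\inf\{t\ge0:\xi_t<z\}$ and $\tau=\tau_0$. The functions $R$ and $\Rb$ are non-decreasing, positive on $(0,\infty)$ and subadditive, so they grow at most linearly. We set $\Theta=R\Rb$; then $\Theta(2h)\le4\Theta(h)$.

We use three classical facts. First, $R(\xi_t)\ind{t<\tau}$ is a $\bP_x$-martingale \cite[Lemma 1]{ChD05}. Second, the strong Markov property of the ladder height process gives
\begin{equation}\label{eq:renewal}
R(x)=R(x-z)+\bE_x R(\xi_{\tau_z}),\qquad0\le z\le x ,
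\end{equation}
and in particular $R(\xi_\tau)=0$ a.s. Third, for a suitable normalization of $\Rb$ and all $f\ge0$, we have \cite[Theorem VI.20]{Ber96}
\begin{equation}\label{eq:green}
Gf(x):=\bE_x\int_0^\tau f(\xi_t)\dd t=\int_{[0,x]}\dd R(z)\int_{[0,\infty)}\dd\Rb(r)\,f(x-z+r).
\end{equation}
For compound Poisson processes, these are the corresponding identities for random walks \cite{BeD94,Spi76}. Writing $G(x,\dd y)$ for the kernel of $G$, we get
\begin{equation}\label{eq:greenbounds}
G(x,[0,y])\le R(x)\Rb(y),\qquad G(x,[0,2x])\ge\Theta(x).
\end{equation}

We allow the jumps to carry marks. Let $N$ be a Poisson random measure on $(0,\infty)\times\mathsf E$ with sigma-finite intensity $\dd t\otimes\mu$, and let $J:\mathsf E\to\R$ be measurable. We suppose that $\xi$ is built from $N$ and an independent Brownian motion by the Lévy--Itô formula, so that $\xi_t-\xi_{t-}=J(\omega)$ at each atom $(t,\omega)$. The symbol $\sum_N$ denotes a sum over these atoms.

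If $R(x)>0$, let $\bP_x^\uparrow$ be the law of $(\xi,N)$ that has density $R(\xi_t)\ind{t<\tau}/R(x)$ with respect to $\bP_x$ up to each time $t$. It is strong Markov. By optional stopping and \eqref{eq:renewal},
\begin{equation}\label{eq:inf}
\bP^\uparrow_x(\tau_z=\infty)=\frac{R(x-z)}{R(x)},\qquad 0\le z\le x,
\end{equation}
which is at least $1/2$ if $z\le x/2$. By \eqref{eq:inf} and the Markov property, an event $B$ determined by time $t$ satisfies $R(x)\bP_x^\uparrow(B,\tau_z=\infty)=\bE_x[\mathbf 1_BR(\xi_t-z)\ind{t<\tau_z}]$. Hence, for $0\le z<x$,
\begin{equation}\label{eq:shift}
\text{under $\bP^\uparrow_x(\,\cdot\mid\tau_z=\infty)$, the pair $(\xi-z,N)$ has law $\bP^\uparrow_{x-z}$.}
\end{equation}

For a measurable function $f\ge0$ on $[0,\infty)\times\mathsf E$, put
\[
g_f(y)=\int f(y,\omega)R(y+J(\omega))\,\mu(\dd\omega).
\]
By Girsanov's theorem for random measures, as in \cite[Lemma 4.8]{MaS21}, the partial sums of $f(\xi_{t-},\omega)$ have compensator $\int_0^t(g_f/R)(\xi_s)\dd s$ under $\bP^\uparrow_x$. Therefore
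\begin{equation}\label{eq:comp}
R(x)\,\bE^\uparrow_x\sum\nolimits_Nf(\xi_{t-},\omega)=Gg_f(x).
\end{equation}
If $f\le1$, stopping the sum or its compensator at the first passage above a level gives the conditional Borel--Cantelli lemma:
\begin{equation}\label{eq:BC}
\sum\nolimits_Nf(\xi_{t-},\omega)<\infty\iff\int_0^\infty\frac{g_f(\xi_t)}{R(\xi_t)}\dd t<\infty,\qquad\bP_x^\uparrow\text{-a.s.}
\end{equation}

The following bounds, close to Vigon's identities \cite{Vig02}, replace moment assumptions.

\begin{lemma}\label{lem:tails}
For all $h>0$,
\[
\pi((-\infty,-h))\le\frac4{\Theta(h)},\qquad\int_{(h,\infty)}R\,\dd\pi\le\frac{12}{\Rb(h)},\qquad\text{and}\qquad\int_{(-\infty,-1)}\Rb(|z|)\,\pi(\dd z)<\infty .
\]
\end{lemma}

\begin{proof}
Up to time $\tau$, at most one jump lands below $0$, so $\int G(x,\dd y)\pi((-\infty,-y))\le1$. Taking $x=h/2$ and using \eqref{eq:greenbounds} gives the first bound. Taking $x=1$ gives $\int\pi((-\infty,-1-r))\dd\Rb(r)<\infty$, and the third bound follows by Fubini's theorem and subadditivity.

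Under $\bP^\uparrow_{h/6}$, count the jumps larger than $h$ that start from $[0,h/3]$. After each of them the process stays above $h/2$ forever with probability at least $1/2$, so their mean number is at most $2$. By \eqref{eq:comp} and \eqref{eq:greenbounds}, this mean is at least $\Rb(h/6)\int_{(h,\infty)}R\,\dd\pi$. As $\Rb(h)\le6\Rb(h/6)$, the second bound follows.
\end{proof}

\subsection{Perpetual sums of the conditioned process}

Let $p:[0,\infty)\times\mathsf E\to[0,1]$ be measurable, and non-increasing and right-continuous in its first variable. Set
\[
V(y)=\int p(y,\omega)\mu(\dd\omega),\qquad g=g_p,\qquad\Sigma=\sum\nolimits_Np(\xi_{t-},\omega),
\]
and assume that $V(0)<\infty$. The function $g$ need not be monotone. It is locally bounded, because splitting according to whether $J\le h$ gives
\begin{equation}\label{eq:gupper}
g(y)\le2R(h)V(y)+24/\Rb(h),\qquad0\le y\le h,\ h>0.
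\end{equation}

\begin{proposition}\label{prop:sum}
Let $x>0$ and
\[
I=\int_{[1,\infty)}\min\big(g,1/\Rb\big)\,\dd\Rb .
\]
If $I<\infty$, then $\Sigma<\infty$ $\bP^\uparrow_x$-a.s. If $I=\infty$, then $\Sigma=\infty$ $\bP_x^\uparrow$-a.s.
\end{proposition}

\begin{remark}
Let $f\ge0$ be bounded, non-increasing and right-continuous. Add an independent unit-rate family of marks with $J=0$, take $p=f/\sup f$ on these marks and $p=0$ on the others, and apply \eqref{eq:BC}. We find that $\int_0^\infty f(\xi_t)\dd t$ is $\bP_x^\uparrow$-a.s.\ finite if $\int_{[1,\infty)}\min(Rf,1/\Rb)\dd\Rb<\infty$, and a.s.\ infinite otherwise. For finite variance, this is the test of \cite[Proposition 3.3]{MaS21}.
\end{remark}

We split the proof into three lemmas. Lemma~\ref{lem:nec} is the second assertion of the proposition. Lemma~\ref{lem:flat} is an estimate on $\Rb$, which is used in Lemma~\ref{lem:suf} to prove the first assertion.

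The proof of Lemma~\ref{lem:nec} deduces a finite mean from a lower bound that is uniform in the starting point. This is Khas'minskii's argument, which also underlies \cite{KoS20,BDK20,MaS21}. Here it has to be applied to a thinned sum.

\begin{lemma}\label{lem:nec}
If $\bP_b^\uparrow(\Sigma<\infty)>0$ for some $b>0$, then $I<\infty$.
\end{lemma}

\begin{proof}
Choose $K$ such that $c_0=\bP^\uparrow_b(\Sigma\le K)>0$. By \eqref{eq:shift} and the monotonicity of $p$,
\begin{equation}\label{eq:cond}
\bP^\uparrow_z(\Sigma\le K\mid\tau_{z-b}=\infty)\ge c_0,\qquad z\ge b.
\end{equation}

Let $x\ge2b$, and let $\eta$ be the exit time from $[x/2,2x]$, which has finite mean under $\bP_x^\uparrow$ by \eqref{eq:greenbounds}. By \eqref{eq:inf}, we have $\xi_\eta\ge2x$ with probability at least $1/2$. Given this, the process never goes below $x$ after time $\eta$ with probability at least $1/2$.

Define $T_0=0$ and $T_{n+1}=\inf\{t>T_n:\xi_t<\xi_{T_n}-b\}$. Only finitely many of these times are finite, and $\xi_{T_n}<x$ whenever $n\ge1$ and $T_n<\infty$. On the event just described, the last finite $T_n$ is therefore smaller than $\eta$. Hence
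\[
\sum_{n\ge0}\bP^\uparrow_x(T_n<\eta,\ T_{n+1}=\infty)\ge\tfrac14 .
\]
These events are disjoint, and $\xi_{T_n}\ge b$ on $\{T_n<\eta\}$. Applying the strong Markov property at $T_n$ and \eqref{eq:cond}, we obtain
\begin{equation}\label{eq:after}
\bP^\uparrow_x\Big(\sum\nolimits_N\ind{t>\eta}\,p(\xi_{t-},\omega)\le K\Big)\ge\frac{c_0}4 .
\end{equation}

We now thin the sum. Put
\[
\theta(y)=\ind{y>2b}\min\Big(1,\frac1{g(y)\Rb(y)}\Big),\qquad\widetilde\Sigma=\sum\nolimits_N\theta(\xi_{t-})p(\xi_{t-},\omega),
\]
and $\widetilde g=\theta g$, so that $\widetilde g(y)=\ind{y>2b}\min(g(y),1/\Rb(y))$. By \eqref{eq:comp} and \eqref{eq:greenbounds}, the terms of $\widetilde\Sigma$ with $t\le\eta$ have total mean at most
\[
\frac{G(x,[0,2x])}{R(x)\Rb(x/2)}\le\frac{\Rb(2x)}{\Rb(x/2)}\le4 .
\]
With $K'=K+32/c_0$, Markov's inequality and \eqref{eq:after} give $\bP^\uparrow_x(\widetilde\Sigma\le K')\ge c_0/8$. This bound extends to $x<2b$, since nothing is added to $\widetilde\Sigma$ up to the entrance time in $[2b,\infty)$.

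The terms of $\widetilde\Sigma$ are at most $1$, so the strong Markov property yields
\[
\bP_x^\uparrow\big(\widetilde\Sigma>n(K'+1)\big)\le(1-c_0/8)^n,\qquad n\ge1.
\]
Thus $G\widetilde g\le CR$ on $(0,\infty)$, by \eqref{eq:comp}. In view of \eqref{eq:green}, for each $x>0$ there is $s\in[0,x]$ with $\int\widetilde g(s+r)\dd\Rb(r)\le C$. By Fatou's lemma, $g$, and hence $\widetilde g$, is lower semicontinuous from the right. Letting $x\to0$ and using Fatou's lemma again gives $\int\widetilde g\,\dd\Rb\le C$, so $I<\infty$.
\end{proof}

The next lemma says that $\Rb$ is almost constant on any range of levels where $V$ is large.

\begin{lemma}\label{lem:flat}
If $1\le h\le y$ and $V(y)\Theta(h)\ge32$, then $\Rb(y)\le e^{2I}\,\Rb(h)$.
\end{lemma}

\begin{proof}
For $z\in[h,y]$ we have $V(z)\ge32/\Theta(z)$, while $\mu(J<-z/2)\le16/\Theta(z)$ by Lemma~\ref{lem:tails}. Therefore
\[
g(z)\ge R(z/2)\big(V(z)-\mu(J<-z/2)\big)\ge8/\Rb(z).
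\]
Subadditivity gives $\Rb(z)\le2\Rb(z-)$, so
\[
\log\frac{\Rb(y)}{\Rb(h)}\le\int_{(h,y]}\frac{\dd\Rb(z)}{\Rb(z-)}\le2\int_{(h,y]}\frac{\dd\Rb(z)}{\Rb(z)}\le2I.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:suf}
If $I<\infty$, then $\Sigma<\infty$ $\bP_x^\uparrow$-a.s.\ for every $x>0$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:Gfinite}
G\big[\min(g,1/\Rb)\big](x)<\infty .
\end{equation}
Let $s\in[0,x]$ and $r\ge2$. If $r+J\ge1$, then $R(s+r+J)\le CR(r+J)$; otherwise $R(s+r+J)\le R(x+1)$. As $p$ is non-increasing, it follows that $g(s+r)\le Cg(r)+C\pi((-\infty,1-r))$, with $C$ depending only on $x$. The last term is $\dd\Rb$-integrable on $[2,\infty)$ by Lemma~\ref{lem:tails}. So \eqref{eq:Gfinite} follows from \eqref{eq:green}.

Fix $\epsilon\in(0,1]$ and $n\ge1$. Let $\Sigma_n=\sum_Np(\xi_{t-},\omega)\ind{\xi_{t-}<n}$, which has finite mean by \eqref{eq:comp} and \eqref{eq:gupper}. Set
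\[
L(z)=R(z)\,\bE^\uparrow_ze^{-\epsilon\Sigma_n},
\]
with $L=0$ where $R=0$. If $\Sigma_n(t)$ is the partial sum up to time $t$, then
\[
L(z)=\lim_{t\to\infty}\bE_z\big[R(\xi_t)\ind{t<\tau}e^{-\epsilon\Sigma_n(t)}\big].
\]
Shifting the path upwards increases each factor, so $L$ is non-decreasing. Define
\begin{gather*}
p^*(y,\omega)=1-\exp\big(-\epsilon p(y,\omega)\ind{y<n}\big),\qquad q(y)=\int p^*(y,\omega)\mu(\dd\omega),\\
g^*(y)=\int p^*(y,\omega)L(y+J(\omega))\mu(\dd\omega).
\end{gather*}
Then $q$ is non-increasing, $q\le V$ and $g^*\le\epsilon g$. We have the pathwise identity
\[
1-e^{-\epsilon\Sigma_n}=\sum\nolimits_Np^*(\xi_{t-},\omega)\,e^{-\epsilon(\Sigma_n-\Sigma_n(t))}.
\]
Taking expectations, with the strong Markov property at the atoms and \eqref{eq:comp}, gives
\begin{equation}\label{eq:RL}
R-L=Gg^* .
\end{equation}

For $0<h\le z$, the strong Markov property at $\tau_{z-h}$ gives
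\[
Gg^*(z)=\int G(h,\dd w)\,g^*(z-h+w)+\bE_z\,Gg^*(\xi_{\tau_{z-h}}).
\]
Subtract this from $R(z)=R(h)+\bE_zR(\xi_{\tau_{z-h}})$ and use \eqref{eq:RL}. Since $L$ is non-decreasing, we get
\begin{equation}\label{eq:key}
L(z)+\int G(h,\dd w)\,g^*(z-h+w)\le L(z-h)+R(h).
\end{equation}
In particular $L(z)\le L(z-h)+R(h)$, and this remains true for $h>z$ because $L\le R$.

We claim that, with $C$ independent of $\epsilon$ and $n$,
\begin{equation}\label{eq:claim}
g^*(y)\le C/\Rb(y),\qquad y\ge0.
\end{equation}
As $g$ is locally bounded, we may assume that $y\ge1$. For any $h>0$ we have $L(y+J)\le L(y)+R(\max(h,J))$, so Lemma~\ref{lem:tails} gives
\begin{equation}\label{eq:gstar}
g^*(y)\le q(y)\big(L(y)+R(h)\big)+12/\Rb(h).
\end{equation}
If $q(y)\Theta(y)<32$, the choice $h=y$ proves \eqref{eq:claim}.

Otherwise, let $h$ be the smallest number in $[1,y]$ with $q(y)\Theta(h)\ge32$. Considering the cases $h\ge2$ and $h<2$ separately, we see that
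\[
q(y)\Theta(h)\le C_1:=\max\big(128,V(1)\Theta(2)\big).
\]
Moreover $\mu(J<-h)\le4/\Theta(h)\le q(y)/2$. If $y\ge3h$, it follows that $g^*\ge L(y-3h)q(y)/2$ on $[y-2h,y]$. Then \eqref{eq:key} with $z=y-h$, together with \eqref{eq:greenbounds}, gives $\Theta(h)L(y-3h)q(y)/2\le R(h)$, that is,
\[
q(y)L(y-3h)\le2/\Rb(h).
\]
This last bound is trivial if $y<3h$. Since $L(y)\le L(y-3h)+3R(h)$, we deduce from \eqref{eq:gstar} that $g^*(y)\le(14+4C_1)/\Rb(h)$. Finally $V(y)\Theta(h)\ge32$, so Lemma~\ref{lem:flat} allows us to replace $\Rb(h)$ by $\Rb(y)$, at the cost of a factor $e^{2I}$. This proves \eqref{eq:claim}.

Letting $n\to\infty$ in \eqref{eq:RL}, we conclude that
\[
R(x)\big(1-\bE_x^\uparrow e^{-\epsilon\Sigma}\big)\le G\big[\min(\epsilon g,C/\Rb)\big](x).
\]
By \eqref{eq:Gfinite} and dominated convergence, the right-hand side tends to $0$ with $\epsilon$. Hence $\Sigma<\infty$ a.s.
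\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Combine Lemmas~\ref{lem:nec} and~\ref{lem:suf}.
\end{proof}

\begin{remark}\label{rem:increase}
Suppose that $\liminf_{y\to\infty}\Rb(cy)/\Rb(y)>1$ for some $c>1$, and that $I<\infty$. For a suitable $n$ and all large $y$, we have $\Rb(y)>e^{2I}\Rb(y/c^n)$, so $V(y)\Theta(y/c^n)<32$ by Lemma~\ref{lem:flat}. Then $g\Rb$ is bounded by \eqref{eq:gupper}. For such processes, $I<\infty$ is thus equivalent to $\int g\,\dd\Rb<\infty$. By Lemma~\ref{lem:equiv} below, \eqref{K} is then equivalent to $\int_{[1,\infty)}\Gamma\,\dd\Rb<\infty$.
\end{remark}

\section{The truncated martingale and its spinal decomposition}\label{sec:spine}

We now assume \eqref{eq:osc}. In this section we compare $Z_t$ with a non-negative martingale, and recall the law of the process biased by that martingale. The arguments follow \cite{Lyo97,BiK04,MaS21}.

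\subsection{The truncated martingale}

Let $\P_x$ be the law of the branching Lévy process started from $x$, with $\P=\P_0$, and let $(\mathcal F_t)$ be its filtration. For $x>0$, the branching property and \eqref{eq:mto} show that
\[
M_t=\sum_{u\in\calN_t}R(X_t(u))e^{-X_t(u)}\ind{\inf_{s\le t}X_s(u)\ge0}
\]
is a non-negative $\P_x$-martingale with mean $R(x)e^{-x}$. Both $W$ and $M$ are càdlàg, by Meyer's theorem on increasing limits of right-continuous supermartingales: they are approached by discarding the children born at displacement more than $n$.

\begin{lemma}\label{lem:basic}
Almost surely, $W_t\to0$ and $Z_t$ converges to a finite limit $Z_\infty$. The law of $Z_\infty$ under $\P_x$ is that of $e^{-x}Z_\infty$ under $\P$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\P(Z_\infty>0)>0$;
\item $\E_xM_\infty>0$ for some $x>0$;
\item survival has positive probability, and $Z_\infty>0$ a.s.\ on that event.
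\end{enumerate}
\end{lemma}

\begin{proof}
Under the law biased by $W$, one particle follows $\xi$ (see \cite{BeM18b}), so $W_t\ge e^{-\xi_t}$ is unbounded. Hence $W_t\to0$ $\P$-a.s. By the maximal inequality for $W$, the $\P_x$-probability that some particle ever visits $(-\infty,0)$ is at most $e^{-x}$. Off this event $Z_t=M_t$ for all $t$, and $M_t\le Z_t$ in any case. By subadditivity,
\[
\Big|\sum_{u\in\calN_t}R(x+X_t(u))e^{-X_t(u)}-Z_t\Big|\le R(|x|)W_t\longrightarrow0 .
\]
Letting $x\to\infty$, we obtain the convergence of $Z_t$ and the equivalence of 1 and 2. The same display gives the scaling property.

By Fatou's lemma and the branching property, $Z_\infty\ge\sum_{u\in\calN_n}e^{-X_n(u)}Z^{(u)}_\infty$, where the $Z_\infty^{(u)}$ are independent copies of $Z_\infty$. So $q=\P(Z_\infty=0)$ satisfies $q\le\E[q^{\#\calN_n}]$. We cannot have $\#\calN_1=1$ a.s., because $\bE e^{\xi_1}=1$ is impossible for an oscillating process. Hence the Galton--Watson process $\#\calN_n$ tends to infinity on survival. If $q<1$, then $q$ is at most the extinction probability. Thus 1 implies 3, and the converse is clear.
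\end{proof}

\subsection{The spinal decomposition}

We apply Section~\ref{sec:levy} with
\[
\mathsf E=\calP\times\N,\qquad\mu(\dd\x,\dd k)=\sum_{j\ge1}e^{-x_j}\Lambda(\dd\x)\delta_j(\dd k),\qquad J(\x,k)=x_k .
\]
For $x>0$, define a particle system with law $\Q_x$ as follows. The pair $(\xi,N)$ has law $\bP_x^\uparrow$, and a distinguished particle follows $\xi$. For each atom $(t,\x,k)$ of $N$ and each $j\ne k$, an independent branching Lévy process with law $\P_{\xi_{t-}+x_j}$ is started at time $t$. We write $\mathcal G=\sigma(\xi,N)$.

The spinal decomposition states that, on $\mathcal F_t$, the law $\Q_x$ has density $M_t/(R(x)e^{-x})$ with respect to $\P_x$. See \cite[Theorem 5.2]{ShW19}, \cite[Lemma 2.3]{BeM18b} and \cite[Lemmas 4.6 and 4.7]{MaS21}; the proofs use only $\kappa(1)=0$ and the martingale property of $R(\xi_t)\ind{t<\tau}$. Consequently $M_t$ converges $\Q_x$-a.s.\ in $[0,\infty]$, and the Lebesgue decomposition gives
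\begin{equation}\label{eq:lebesgue}
R(x)e^{-x}\,\Q_x(B,\ M_\infty<\infty)=\E_x[M_\infty\mathbf 1_B],\qquad B\in\mathcal F_\infty .
\end{equation}

\section{Proof of the general criterion}\label{sec:proof}

We first rewrite \eqref{K} as the test of Proposition~\ref{prop:sum} for a suitable function $p$. We then prove the two implications of Theorem~\ref{thm:main}, and finish with branching random walks.

\subsection{An equivalent form of the test}

We need a monotone version of $R(z)e^{-z}$. The function $\rho(z)=\int_z^\infty R(y)e^{-y}\dd y$ is continuous, non-increasing and bounded by $\rho(0)$. For some $C_0\ge1$, it satisfies
\begin{equation}\label{eq:rho}
R(z)e^{-z}\le\rho(z)\le\big(R(z)+\rho(0)\big)e^{-z}\ \ (z\in\R),\qquad\rho(z)\le C_0R(z)e^{-z}\ \ (z\ge1).
\end{equation}
From now on,
\[
p(y,\x,k)=\min\Big(1,\sum_{j\ne k}\rho(y+x_j)\Big),
\]
and $V$, $g$, $\Sigma$ and $I$ refer to this function. By \eqref{eq:Lambda} and Lemma~\ref{lem:tails},
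\begin{equation}\label{eq:Smean}
\int S_y\,\dd\Lambda\le CR(y),\qquad y\ge1 .
\end{equation}
Together with \eqref{eq:rho}, this shows that $\int\sum_{j\ge2}\rho(x_j)\Lambda(\dd\x)<\infty$. The marks with $k\ge2$ or $x_1<-1$ have finite $\mu$-measure by \eqref{eq:Lambda}, and $e^{-x_k}\le e$ for the others. Hence $V(0)<\infty$, and Proposition~\ref{prop:sum} applies.

For given $y$ and $\x$, we use the notation $z_j=y+x_j$ and $w_j=R(z_j)e^{-z_j}$. Then
\begin{equation}\label{eq:gf}
g_f(y)=e^y\int\sum_{k\ge1}w_kf(y,\x,k)\,\Lambda(\dd\x).
\end{equation}

\begin{lemma}\label{lem:equiv}
We have $\Gamma\le g$, and $g\le C\Gamma+\Delta$ on $[2,\infty)$ for some $\dd\Rb$-integrable function $\Delta\ge0$. In particular, \eqref{K} holds if and only if $I<\infty$.
\end{lemma}

\begin{proof}
Put $s=\sum_{j\ge2}w_j=e^{-y}S_y$ and $Q=\sum_kw_kp(y,\x,k)$, so that
\[
\Gamma(y)=e^y\int\min(s,s^2)\,\dd\Lambda,\qquad g(y)=e^y\int Q\,\dd\Lambda .
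\]
For $k\ge2$ we have $\rho(z_1)\ge\rho(z_k)$, so $\sum_{j\ne k}\rho(z_j)\ge s$. Hence $Q\ge\min(s,s^2)$, which is the lower bound.

Let $y\ge2$. If $z_1<1$, then $x_1<-1$, $e^y\le e^{1-x_1}$ and
\[
Q\le w_1+s\le\rho(0)+1+\min(s,s^2).
\]
If $z_1\ge1$, then \eqref{eq:rho} gives $Q\le C_0\big(2w_1s+\min(s,s^2)\big)$, and we bound $w_1s$ in two ways. When $x_1\ge-1$, we use $e^yw_1s\le\rho(y-1)S_y$ and \eqref{eq:Smean}. When $x_1<-1$, we use
\[
w_1s\le w_1^2+(1+\rho(0))\min(s,s^2)\qquad\text{and}\qquad e^yw_1^2\le Ce^{-x_1}e^{-z_1/2}.
\]
Altogether, $g\le C\Gamma+\Delta$ with
\[
\Delta(y)=CR(y)\rho(y-1)+C\int_{(-\infty,-1)}\min\big(1,e^{-(y+h)/2}\big)\pi(\dd h).
\]
The first term decays exponentially. By subadditivity, $\int\min(1,e^{-(y+h)/2})\dd\Rb(y)\le\Rb(|h|)+C$, so the second term is $\dd\Rb$-integrable by Lemma~\ref{lem:tails}.
\end{proof}

\subsection{The sufficient part}

\begin{lemma}\label{lem:UI}
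If \eqref{K} holds, then $M$ is uniformly integrable under $\P_x$ for every $x>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:sum}, $\Sigma<\infty$ $\Q_x$-a.s. In particular, only finitely many terms of $\Sigma$ are equal to $1$. As $\sum_j\rho(x_j)<\infty$ for $\Lambda$-almost every $\x$, it follows that
\[
\Sigma'=\sum\nolimits_N\sum_{j\ne k}\rho(\xi_{t-}+x_j)<\infty\qquad\Q_x\text{-a.s.}
\]
A process started from $z$ off the spine contributes $R(z)e^{-z}\le\rho(z)$ to the mean of $M_t$. Hence $\E_{\Q_x}[M_t\mid\mathcal G]\le\rho(0)+\Sigma'$ for all $t$. By Fatou's lemma, $M_\infty<\infty$ $\Q_x$-a.s. Then \eqref{eq:lebesgue} gives $\E_xM_\infty=R(x)e^{-x}$.
\end{proof}

\subsection{The necessary part}

The difficulty is that the typical size of $Z_\infty$ under $\P_z$ may be much smaller than its natural scale at some levels $z$. We show that the spine avoids these levels with positive probability. We then use the symmetry between the spine and its siblings to control the siblings born there.

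\begin{lemma}\label{lem:necessary}
If $\P(Z_\infty>0)>0$, then \eqref{K} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} and \eqref{eq:lebesgue}, we can fix $x>0$ with $\Q_x(M_\infty<\infty)>0$. The function
\[
\chi(z)=1-\E_ze^{-Z_\infty}=1-\E\exp(-e^{-z}Z_\infty)
\]
is positive, continuous and non-increasing. For $0<\delta<\chi(1)/\rho(0)$, the set
\[
B=\{z\in\R:\chi(z)\le\delta\rho(z)\}
\]
is a closed subset of $(1,\infty)$. Let $T$ be the entrance time of $\xi$ in $B$.

Put $\varphi(r)=(1-e^{-r})/r$, with $\varphi(0)=1$ and $\varphi(\infty)=0$; this function is non-increasing. For $z\in B$, \eqref{eq:lebesgue} and \eqref{eq:rho} give
\[
\E_{\Q_z}\varphi(M_\infty)=\frac{\E_z[1-e^{-M_\infty}]}{R(z)e^{-z}}\le\frac{C_0\chi(z)}{\rho(z)}\le C_0\delta .
\]
On $\{T<\infty\}$, the descendants of the distinguished particle at time $T$ form a process with law $\Q_{\xi_T}$, whose martingale limit is at most $M_\infty$. Hence $\E_{\Q_x}[\varphi(M_\infty)\ind{T<\infty}]\le C_0\delta$. We fix $\delta$ so small that $C_0\delta<\E_{\Q_x}\varphi(M_\infty)$. Then the event
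\[
\Omega_0=\{M_\infty<\infty,\ T=\infty\}
\]
has positive $\Q_x$-probability.

By \eqref{eq:lebesgue}, $Z_t$ has a finite limit $\Q_x$-a.s.\ on $\Omega_0$. By Fatou's lemma, this limit is at least the sum $Z'$ of the corresponding limits for the processes started off the spine. These are independent given $\mathcal G$, so
\[
\E_{\Q_x}\big[e^{-Z'}\mid\mathcal G\big]\le\exp\Big(-\sum\nolimits_N\sum_{j\ne k}\chi(\xi_{t-}+x_j)\Big).
\]
The double sum is therefore a.s.\ finite on $\Omega_0$. Define
\[
p'(y,\x,k)=\begin{cases}p(y,\x,k)&\text{if }z_k\in B,\\[2pt] \min\Big(1,\sum_{j\ne k}\rho(z_j)\ind{z_j\notin B}\Big)&\text{if }z_k\notin B.\end{cases}
\]
On $\Omega_0$ the first case never occurs along the spine, and $\rho\le\chi/\delta$ off $B$. Thus
\begin{equation}\label{eq:pprime}
\sum\nolimits_Np'(\xi_{t-},\x,k)<\infty\qquad\text{a.s.\ on }\Omega_0 .
\end{equation}

We claim that $g\le Cg_{p'}$. Fix $y$ and $\x$, and set
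\[
r_{\rm in}=\sum_j\rho(z_j)\ind{z_j\in B},\qquad r_{\rm out}=\sum_j\rho(z_j)\ind{z_j\notin B}.
\]
If $r_{\rm out}\ge1+\rho(0)$, then $p'(y,\x,k)=1$ whenever $z_k\notin B$, so $p=p'$ for all $k$. Otherwise, we use that $p\le p'+r_{\rm in}$ when $z_k\notin B$, and obtain
\begin{align*}
\sum_kw_k\,(p-p')(y,\x,k)&\le r_{\rm out}\,r_{\rm in}\le(1+\rho(0))\,r_{\rm in}\min(1,r_{\rm out})\\
&\le(1+\rho(0))\,C_0\sum_{k:\,z_k\in B}w_k\,p'(y,\x,k).
\end{align*}
The last step holds because $\rho(z_k)\le C_0w_k$ and $p'(y,\x,k)\ge\min(1,r_{\rm out})$ when $z_k\in B$. The claim now follows from \eqref{eq:gf}.

Applying \eqref{eq:BC} first to $p'$ and then to $p$, we deduce from \eqref{eq:pprime} that $\Sigma<\infty$ a.s.\ on $\Omega_0$. By Proposition~\ref{prop:sum} we have $I<\infty$, and \eqref{K} follows from Lemma~\ref{lem:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:basic}, \ref{lem:UI} and~\ref{lem:necessary}.
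\end{proof}

\subsection{Branching random walks}

\begin{proof}[Proof of Theorem~\ref{thm:brw}]
Here $\mu$ is a probability measure. We apply Section~\ref{sec:levy} to the compound Poisson process with jumps $J(\x,k)=x_k$, whose renewal functions are those of the random walk. By optional stopping at the time of the $n$-th atom, the sequence of atoms under $\bP_x^\uparrow$ is the sequence of marks along the spine in the discrete spinal decomposition of \cite{BiK04}. The sums to which Proposition~\ref{prop:sum} and \eqref{eq:BC} are applied depend only on this sequence. Hence the proofs of Lemmas~\ref{lem:basic}, \ref{lem:equiv}, \ref{lem:UI} and~\ref{lem:necessary} hold with time restricted to the integers. The arguments of Section~\ref{sec:explicit} use only Theorem~\ref{thm:main}, the convergence $W_t\to0$ and estimates on $\Lambda$, $R$ and $\Rb$, so they apply as well.
\end{proof}

\begin{example}\label{ex:poisson}
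Let $\pi$ be the step law of any oscillating random walk, and let $\Lambda$ be the law of a Poisson point process with intensity $e^h\pi(\dd h)$. The spine then has step law $\pi$. By Mecke's formula, the identity $\int R(y+h)\pi(\dd h)=R(y)$ and \eqref{eq:rho},
\[
\Gamma(y)\le g(y)\le R(y)\int\rho(y+h)e^h\pi(\dd h)\le R(y)\big(R(y)+\rho(0)\big)e^{-y}.
\]
So \eqref{K} holds. If $\pi$ is symmetric $\alpha$-stable with $1<\alpha<2$, then $R(y)\sim cy^{\alpha/2}$, and the limit considered in \cite[Theorem 1]{BoM20} is a positive multiple of $Z_\infty$. It is positive on survival, although $\int Y\log_+^\alpha Y\,\dd\Lambda=\infty$.
\end{example}

\section{The derivative martingale in the boundary case}\label{sec:derivative}

In this section we assume \eqref{eq:bdry}. We first translate \eqref{K} into a condition on the characteristic triplet, and then construct the processes of Theorem~\ref{thm:example}.

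\subsection{The explicit test}\label{sec:explicit}

By the renewal theorem, $R(y)/y$ tends to a finite constant $c_\star$, which is positive exactly when \eqref{C} holds. Note also that $\int(Y+\Yt)\ind{Y+\Yt>e}\dd\Lambda<\infty$, so that $F$ is bounded. Indeed, the terms with $j\ge2$ in $Y+\Yt$ are integrable, by \eqref{eq:Lambda} and $\bE|\xi_1|<\infty$. The first term is integrable on $\{x_1<-1/2\}$, and is at most $e^{1/2}<e-1$ elsewhere.

\begin{lemma}\label{lem:Rbar}
Under \eqref{C}, for large $y$ we have $\Rb(y)\asymp y/m(y)$ and $\Phi_0(y):=\int_{[0,y]}r\,\dd\Rb(r)\asymp\Phi(y)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the Laplace exponent of the ascending ladder height process, so that $\int e^{-\lambda r}\dd\Rb(r)=1/\phi(\lambda)$. By Vigon's identity \cite{Vig02} (by duality in the compound Poisson case), there are $d\ge0$ and $c>0$ such that
\[
\phi(\lambda)=d\lambda+c\int_{(0,\infty)}\pi(\dd h)\int_{[0,h)}\dd R(z)\big(1-e^{-\lambda(h-z)}\big).
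\]
By Blackwell's theorem, $R(z+h_0)-R(z)\asymp1$ on $z\ge0$ for some $h_0\ge1$. So, for $h,y\ge4h_0$,
\[
\int_{[0,h)}\big(1-e^{-(h-z)/y}\big)\dd R(z)\asymp\frac{h(h\wedge y)}y,\qquad\int_{[0,h)}(h-z)e^{-(h-z)/y}\dd R(z)\asymp(h\wedge y)^2 .
\]
The drift and the jumps with $h<4h_0$ contribute $O(1/y)$ to $\phi(1/y)$ and $O(1)$ to $\phi'(1/y)$. By concavity, $\phi(1/y)\ge\phi(1)/y$ and $\phi'(1/y)\ge\phi'(1)>0$. Therefore
\[
\phi(1/y)\asymp m(y)/y,\qquad\phi'(1/y)\asymp v(y).
\]
The first claim follows from $\Rb(y)\asymp1/\phi(1/y)$ \cite[Proposition III.1]{Ber96}.

Next, $\widehat\Phi(y):=\int e^{-r/y}\dd\Phi_0(r)=(\phi'/\phi^2)(1/y)\asymp\Phi(y)$. For any $K>0$,
\[
\Phi_0(y)\le e\,\widehat\Phi(y),\qquad\widehat\Phi(y)\le\Phi_0(Ky)+e^{-K/2}\widehat\Phi(2y).
\]
Since $\Phi(2y)\le16\Phi(y)$, taking $K$ large gives the second claim.
\end{proof}

\begin{lemma}\label{lem:KK}
Under \eqref{C}, conditions \eqref{K} and \eqref{Kstar} are equivalent.
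\end{lemma}

\begin{proof}
We have $cz\le R(z)\le C(1+z)$ for $z\ge0$ and some $c>0$. Let $y$ be large and put $U_y=yY+\Yt$, so that $yF(y)=\int U_y\ind{Y+\Yt>e^y}\dd\Lambda$ and $S_y\le CU_y$. We split the integral defining $\Gamma(y)$ according to whether $Y+\Yt>e^{y/2}$. Using \eqref{eq:Smean} on the complement of this set, we get
\begin{equation}\label{eq:up}
\Gamma(y)\le CyF(y/2)+Cy^2e^{-y/2}.
\end{equation}

For a lower bound, set
\[
U'_y=\sum_{j\ge2}\big(y+\max(x_j,0)\big)e^{-x_j}\ind{x_j\ge-y/2},\qquad U''_y=y\sum_{j\ge1}e^{-x_j}\ind{x_j<-y/2}.
\]
Then $S_y\ge cU_y'/2$ and $U_y\le U'_y+U''_y+(y+1)e^{y/2}$. On $\{Y+\Yt>e^y\}$ we have $U_y>e^y$, so $U_y\le2(U'_y+U_y'')$. On this set, either $U_y\le4U''_y$ or $U'_y\ge U_y/4\ge e^y/4$. Hence
\begin{equation}\label{eq:low}
yF(y)\le C\Gamma(y)+4y\,\pi((-\infty,-y/2)).
\end{equation}
The last term is $\dd\Rb$-integrable at infinity. Indeed, $\Phi_0(2r)\le2r\Rb(2r)\le Cr^2/m(r)$ for large $r$, and \eqref{C} implies that $\int_{(-\infty,-1)}h^2/m(|h|)\,\pi(\dd h)<\infty$.

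Let $f(y)=\min(F(y),m(y)/y^2)$, which is bounded and non-increasing. By \eqref{eq:up}, \eqref{eq:low} and Lemma~\ref{lem:Rbar},
\[
\int^\infty f(y/2)\,\dd\Phi_0(y)<\infty\ \Longrightarrow\ \eqref{K}\ \Longrightarrow\ \int^\infty f(y)\,\dd\Phi_0(y)<\infty .
\]
Write $f$ as a mixture of indicators of intervals with left endpoint $1$. Since $\Phi_0(2y)\asymp\Phi_0(y)\asymp\Phi(y)$, each of these two integrals converges if and only if $\int_1^\infty f\,\dd\Phi$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
We have $\min_{u\in\calN_t}X_t(u)\ge-\log W_t\to\infty$, so $Z_t/D_t\to c_\star$ a.s.\ on survival. If \eqref{C} holds, then $D_t\to Z_\infty/c_\star$, and we conclude by Theorem~\ref{thm:main} and Lemma~\ref{lem:KK}. If \eqref{C} fails and \eqref{K} holds, then $c_\star=0$ while $Z_\infty>0$ on survival, so $D_t\to\infty$ there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LlogL}]
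Comparing integrands shows that $2m(y)-m(2y)\le v(y)\le m(y)$. The hypothesis thus gives $v\asymp m$. It also implies that $2^n/m(2^n)$ eventually grows geometrically. Therefore, for $y\ge2$,
\[
\int_1^y\frac{\dd r}{m(r)}\asymp\frac y{m(y)},\qquad\int_1^y\frac{r\,\dd r}{m(r)}\asymp\frac{y^2}{m(y)}\asymp\Phi(y).
\]
By monotonicity, \eqref{Kstar} is then equivalent to $\sum_n\min\big(4^nF(2^n)/m(2^n),1\big)<\infty$. The minimum does not affect the convergence of this series, so \eqref{Kstar} is equivalent to
\[
\int_1^\infty\frac{yF(y)}{m(y)}\,\dd y<\infty .
\]
By Fubini's theorem and the previous estimates, this is \eqref{eq:LlogL}. It implies \eqref{C}, because $F(y)\ge\pi((-\infty,-y))$.
\end{proof}

\begin{example}\label{ex:min}
The minimum in \eqref{K} and \eqref{Kstar} cannot be dropped. Let $y_n=\exp(2^n)$ and $N_n=\lceil e^{y_n}\rceil$ for $n\ge1$. A particle begets one child at displacement $h>e$ at rate $e^hh^{-2}(\log h)^{-2}\dd h$. It also splits on the spot into $N_n$ particles at rate $1/(y_nN_n)$. Take $\sigma^2=2\int\big(\sum_j(1+x_j)e^{-x_j}-1\big)\Lambda(\dd\x)\in(0,\infty)$, and $a$ such that $\kappa(1)=0$. Then \eqref{eq:bdry} and \eqref{C} hold, and for large $y$,
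\[
m(y)\asymp\frac y{\log y},\qquad v(y)\asymp\frac y{\log^2y},\qquad\Phi(y)\asymp y,\qquad F(y)=\sum_n\frac{\ind{y<\log N_n}}{y_n}.
\]
Condition \eqref{Kstar} holds, since
\[
\sum_n\int_e^{2y_n}\min\Big(\frac1{y_n},\frac1{y\log y}\Big)\dd y\le C\sum_n\frac{1+\log\log y_n}{\log y_n}<\infty .
\]
So $D_t$ has a finite positive limit. Yet $\int_1^\infty F\,\dd\Phi=\infty$, hence $\int\Gamma\,\dd\Rb=\infty$ by \eqref{eq:low}, and even $\int Y\ind{Y>2}\log Y\,\dd\Lambda=\infty$.
\end{example}

\subsection{The absence of an integrability criterion in general}

Rare births far to the left push $D_t$ up, and rare large litters pull it down. We construct a process in which the two effects cancel exactly.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\nu(\dd k)=k^{-5/2}\ind{k>1}\dd k$ and $n_k=\lceil e^k/k\rceil$. For $c\in\{2,3\}$, consider particles that move as Brownian motions with variance $2$ and drift $4$, never die, and give birth
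\begin{itemize}
\item to one child at their own position, at rate $\beta=(7-2c)/3$;
\item to one child at displacement $-k$, at rate $e^{-k}\nu(\dd k)$;
\item to $n_k$ children at their own position, at rate $c\,\nu(\dd k)/n_k$.
\end{itemize}
For both values of $c$,
\[
\kappa(z)=z^2-4z+\tfrac73+\int e^{(z-1)k}\nu(\dd k).
\]
So the two processes have the same spine, and it satisfies \eqref{eq:bdry}. Condition \eqref{C} fails, because $m=1$ and $\pi((-\infty,-y))=\frac23y^{-3/2}$. The two measures $\Lambda$ differ by a factor at most $3$.

Start the process from $x>1$ and modify it in two ways. A birth of the second or third kind is suppressed if $k$ exceeds the position of the parent. A particle is frozen as soon as it is in $[0,1]$; the other particles are called active. Let $M^f_t$ be the sum of $f(y)e^{-y}$ over the positions $y$ of all particles of the modified process at time $t$. For $f(y)=y^\gamma$ with $\gamma\ge0$, Itô's formula shows that
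\[
M^f_t-\int_0^t\sum_{u\text{ active}}e^{-X_s(u)}\mathcal Lf(X_s(u))\,\dd s
\]
is a local martingale, where
\[
\mathcal Lf(y)=f''(y)+\int\big(f(y-k)\ind{k\le y}-f(y)+kf'(y)\big)\nu(\dd k)-\tfrac{2c}3\,y^{-3/2}f(y).
\]

For $f=1$ we get $\mathcal Lf(y)=-\frac23(1+c)y^{-3/2}$. Thus $M^f$ is a non-negative supermartingale, and
\begin{equation}\label{eq:occupation}
\E_x\int_0^\infty\sum_{u\text{ active}}e^{-X_s(u)}X_s(u)^{-3/2}\dd s\le Ce^{-x}.
\end{equation}
By the maximal inequality, some particle is ever frozen with probability at most $e^{1-x}$. Births from a particle at $y$ are suppressed at rate
\[
\int_y^\infty\Big(e^{-k}+\frac c{n_k}\Big)\nu(\dd k)\le Ce^{-y}y^{-3/2}.
\]
By \eqref{eq:occupation}, the event $A$ that the modified process ever differs from the original one therefore satisfies
\begin{equation}\label{eq:A}
\P_x(A)\le Ce^{-x}.
\end{equation}
Under $\P_x$, the process $D_t$ has the law of $e^{-x}(D_t+xW_t)$ under $\P$. Since $W_t\to0$, the probability that $D_t$ converges to a finite, a positive or a zero limit does not depend on $x$.

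\emph{The case $c=2$.} For $f(y)=y$ we have
\[
\mathcal Lf(y)=\int_y^\infty(k-y)\nu(\dd k)-\tfrac43y^{-1/2}=0 .
\]
So $M^f$ is a non-negative local martingale. An active particle at $y$ contributes to its predictable quadratic variation at rate
\[
\big(2(1-y)^2+\beta y^2\big)e^{-2y}+e^{-y}\int_1^y(y-k)^2e^{-(y-k)}\nu(\dd k)+2y^2e^{-2y}\int_1^yn_k\,\nu(\dd k),
\]
which is at most $Ce^{-y}y^{-3/2}$. By \eqref{eq:occupation}, $M^f$ is a martingale bounded in $L^2$, whose limit has mean $xe^{-x}$ and variance at most $Ce^{-x}$. The Cauchy--Schwarz inequality gives
\[
\P_x(M^f_\infty>0)\ge\frac{x^2e^{-x}}{x^2e^{-x}+C},
\]
which exceeds $\P_x(A)$ for large $x$. Off $A$ we have $D_t=M^f_t$ for all $t$. Letting $x\to\infty$ in \eqref{eq:A}, we see that $D_t$ converges a.s.\ to a finite non-negative limit, and this limit is positive with positive probability. As the process never dies out, the argument at the end of the proof of Lemma~\ref{lem:basic} shows that it is a.s.\ positive.

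\emph{The case $c=3$.} For $f(y)=y^\gamma$ with $\gamma>1$, and $y\ge1$, the substitution $k=sy$ gives
\[
\mathcal Lf(y)\le y^{\gamma-3/2}\Big(\gamma(\gamma-1)+\int_0^\infty\big(\max(1-s,0)^\gamma-1+\gamma s\big)s^{-5/2}\dd s-2\Big).
\]
As $\gamma\downarrow1$, the bracket tends to $\frac43-2<0$. So, for some $\gamma>1$, the process $M^f$ is a non-negative supermartingale. Off $A$, the sum $\sum_{u\in\calN_t}X_t(u)^\gamma e^{-X_t(u)}$ is thus a.s.\ bounded in $t$. Since $\min_{u\in\calN_t}X_t(u)\to\infty$, it follows that $D_t\to0$ there. Letting $x\to\infty$ in \eqref{eq:A} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aid13} E. Aïdékon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41, 2013.

\bibitem{AlI09} G. Alsmeyer and A. Iksanov. A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. \emph{Electron. J. Probab.} 14, 2009.

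\bibitem{BDK20} S. Baguley, L. Döring and A. E. Kyprianou. General path integrals and stable SDEs. Preprint, 2020.

\bibitem{Ber96} J. Bertoin. \emph{Lévy Processes}. Cambridge University Press, 1996.

\bibitem{Ber16} J. Bertoin. Compensated fragmentation processes and limits of dilated fragmentations. \emph{Ann. Probab.} 44, 2016.

\bibitem{BeD94} J. Bertoin and R. A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22, 1994.

\bibitem{BeM18b} J. Bertoin and B. Mallein. Biggins' martingale convergence for branching Lévy processes. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{BeM19} J. Bertoin and B. Mallein. Infinitely ramified point measures and branching Lévy processes. \emph{Ann. Probab.} 47, 2019.

\bibitem{Big77} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14, 1977.

\bibitem{BiK04} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36, 2004.

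\bibitem{BoM20} P. Boutaud and P. Maillard. Seneta--Heyde norming for branching random walks with $\alpha$-stable spine. arXiv:2004.03393, 2020.

\bibitem{ChD05} L. Chaumont and R. A. Doney. On Lévy processes conditioned to stay positive. \emph{Electron. J. Probab.} 10, 2005.

\bibitem{Che15} X. Chen. A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. \emph{Adv. in Appl. Probab.} 47, 2015.

\bibitem{Cho86} Y. S. Chow. On moments of ladder height variables. \emph{Adv. in Appl. Math.} 7, 1986.

\bibitem{DoM02} R. A. Doney and R. A. Maller. Stability of the overshoot for Lévy processes. \emph{Ann. Probab.} 30, 2002.

\bibitem{HLZ18} H. He, J. Liu and M. Zhang. On Seneta--Heyde scaling for a stable branching random walk. arXiv:1610.03575, 2016.

\bibitem{IkM19} A. Iksanov and B. Mallein. A result on power moments of Lévy-type perpetuities and its application to the $L_p$-convergence of Biggins' martingales in branching Lévy processes. arXiv:1811.08721, 2018.

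\bibitem{KoS20} M. Kolb and M. Savov. A characterization of the finiteness of perpetual integrals of Lévy processes. arXiv:1903.03792, 2019.

\bibitem{LaS87} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15, 1987.

\bibitem{Lyo97} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997.

\bibitem{MaS21} B. Mallein and Q. Shi. A necessary and sufficient condition for the convergence of the derivative martingale in a branching Lévy process. arXiv:2105.07919, 2021.

\bibitem{ShW19} Q. Shi and A. R. Watson. Probability tilting of compensated fragmentations. \emph{Electron. J. Probab.} 24, 2019.

\bibitem{Spi76} F. Spitzer. \emph{Principles of Random Walk}. Second edition, Springer, 1976.

\bibitem{Vig02} V. Vigon. Votre Lévy rampe-t-il? \emph{J. London Math. Soc.} 65, 2002.

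\bibitem{YaR11} T. Yang and Y.-X. Ren. Limit theorem for derivative martingale at criticality w.r.t.\ branching Brownian motion. \emph{Statist. Probab. Lett.} 81, 2011.

\end{thebibliography}

\end{document}
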